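\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Stable deformations of $T_X\oplus\OO_X^k$]{Stable deformations of $T_X\oplus\OO_X^k$ on fibered Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Witten's question of whether the sum of the tangent bundle and a trivial bundle on a Calabi-Yau threefold $X$ deforms to a slope stable bundle. For smooth Weierstra{\ss} threefolds over weak del Pezzo surfaces and for Schoen's fiber products, we give the answer in every rank: $T_X\oplus\OO_X^k$ has a stable deformation if and only if $k\leq h^{1,1}(X)$. In rank four, we show that the answer is positive whenever $h^{2,1}(X)>20$ and $X$ has a K3 fibration, an abelian fibration, or an elliptic fibration with a section over a smooth rational surface.
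\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A heterotic compactification on a Calabi-Yau threefold $X$ starts from a slope stable vector bundle $V$ with $c_1(V)=0$ and $c_2(V)=c_2(X)$. Such bundles also give rise to solutions of the Strominger system \cite{LY,AG}. The tangent bundle is an example of rank three, but the ranks of most interest in physics are four and five. The bundle $T_X\oplus\OO_X^k$ has the right Chern classes and is only polystable.

This led Witten \cite{Wi} to a question that later became Problem 77 in Yau's list \cite{Ya}. Following \cite{WY}, we divide it in two.
\begin{itemize}
\item[(W1)] Does $T_X\oplus\OO_X$ deform to a slope stable bundle?
\item[(W2)] Can the deformation be chosen to be nontrivial on every rational curve?
\end{itemize}
This article is about (W1) and its analogue for $T_X\oplus\OO_X^k$. When $X$ is not rigid, there are nonzero extensions between $T_X$ and $\OO_X$ in both directions, and a stable deformation has to use both. The difficulty is that their composition can be a nonzero obstruction in $\Ext^2(T_X,T_X)$. We will see in Proposition \ref{prop:obstructed} that this happens on elliptic threefolds.

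\subsection{Main results}
Our Calabi-Yau threefolds have finite fundamental group. Stable deformations are defined in Definition \ref{def:stabledef}; a very general member of one is stable for all K\"ahler classes at once. Semicontinuity shows that $T_X\oplus\OO_X^k$ can have a stable deformation only if
\begin{equation}\label{eq:bound}
k\leq\min\{h^{1,1}(X),\,h^{2,1}(X)\}.
\end{equation}
Our first theorem says that nothing more is needed on two standard classes of elliptic threefolds.

\begin{thm}[Theorems \ref{thm:weierstrass} and \ref{thm:schoen}]\label{thm:intro1}
Let $X$ be a smooth Weierstra{\ss} Calabi-Yau threefold over a weak del Pezzo surface, or a smooth fiber product of two rational elliptic surfaces with sections and irreducible fibers. Then for $k\geq1$, the bundle $T_X\oplus\OO_X^k$ has a stable deformation if and only if $k\leq h^{1,1}(X)$.
\end{thm}

In ranks four and five we can allow arbitrary singular fibers, and we need no equations for $X$.

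\begin{thm}[Theorem \ref{thm:fibered}]\label{thm:intro2}
Let $X$ be a Calabi-Yau threefold.
\begin{itemize}
\item[(A)] If $X$ has a surjective morphism to $\PP^1$ and $h^{2,1}(X)>20$, then $T_X\oplus\OO_X$ has a stable deformation.
\item[(B)] Suppose $X$ has an elliptic fibration with a section over a smooth rational surface $B$. If some nonzero first-order deformation of $X$ fixes $B$, or if $h^{2,1}(X)>20$, then $T_X\oplus\OO_X$ has a stable deformation.
\item[(C)] For a fibration as in (B), suppose that some nonzero first-order deformation of $X$ fixes $B$, that $B\not\cong\PP^2$ and that $h^{2,1}(X)>21$. Then $T_X\oplus\OO_X^2$ has a stable deformation.
\end{itemize}
\end{thm}

We do not settle (W1) for all Calabi-Yau threefolds, and we do not settle (W2). Towards (W2), we show that our rank-four bundles can be taken to be nontrivial on every rational curve that lies in a certain divisor or meets it at most once (Proposition \ref{prop:curves}). In the first case of (B), this covers all rational curves in the fibers, in the section, or disjoint from the section.

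\textbf{Main ideas of proofs.} The class of an effective divisor $D$ gives an extension of $T_X$ by $\OO_X$ that splits away from $D$. We pair it with a deformation of $X$ that vanishes on $D$. The two can then be integrated explicitly, by a pencil of surjections of vector bundles. With $k$ divisors there are finitely many linear compatibility conditions, which are counted by the cohomology of line bundles (Theorem \ref{thm:criterion}).

The divisors we use are far from ample: they are fibers, sections, and pullbacks from the base of a fibration. These have few moduli, and so a dimension count produces deformations of $X$ that vanish on them. Stability follows by specialising a destabilising subsheaf to the central member of the pencil.

\subsection{Relation to prior work}
Stable deformations of $T_X\oplus\OO_X$ on the quintic and on certain other complete intersections were studied by Huybrechts \cite{Hu}, who also considered (W2), and by Li-Yau \cite{LY}. The idea of perturbing the Jacobian map in a presentation of the tangent bundle goes back to \cite{Wi}. It is standard for toric complete intersections in the literature on $(0,2)$ models, e.g.\ \cite{DK}, and Proposition \ref{prop:pencil} is an abstract form of it. Lemma \ref{lem:stable} is close to Huybrechts' stability criterion for deformations of a sum of two stable bundles \cite[Appendix B]{Hu}.

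The closest earlier work is that of Wu-Yau \cite[Proposition 1]{WY}, who construct a stable deformation of $\OO_X\oplus\Omega_X$ starting from a smooth ample divisor. The case $k=1$ of Theorem \ref{thm:criterion} is in the same spirit, and we claim no novelty for it when the divisor is ample. Our contribution is the treatment of several arbitrary effective divisors at once, the results for fibered threefolds that come with no projective model, and the exact range of ranks in Theorem \ref{thm:intro1}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and proves \eqref{eq:bound}. In Section \ref{sec:pencil} we show how a pencil of surjections yields a stable deformation, and in Section \ref{sec:divisors} we build such pencils from divisors. Theorem \ref{thm:intro2} is proved in Section \ref{sec:fibered}, and Theorem \ref{thm:intro1} in Section \ref{sec:range}.

\section{Preliminaries}\label{sec:prelim}

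\subsection{Our threefolds}
We work over $\CC$. A \emph{Calabi-Yau threefold} is a smooth projective threefold $X$ with $\omega_X\cong\OO_X$ and finite fundamental group. Thus $H^1(\OO_X)=H^2(\OO_X)=0$, and
\[
h^0(T_X)=h^3(T_X)=0,\qquad h^1(T_X)=h^{2,1}(X),\qquad h^2(T_X)=h^{1,1}(X).
\]
Each K\"ahler class contains a Ricci-flat metric, whose holonomy is $SU(3)$ \cite{Be}. Hence $T_X$ is slope stable for every K\"ahler class \cite[Chapter V]{Ko}.

For a nonzero effective divisor $D$, the structure sequence of $D$ and Serre duality give
\begin{equation}\label{eq:h2}
h^1(\OO_X(D))=h^2(\OO_X(-D))=h^1(\OO_D).
\end{equation}
If $D$ is reduced and connected, then also $H^1(\OO_X(-D))=0$.

\subsection{Stable deformations}
For an ample class $H$ and a coherent sheaf $F$, we write $\deg F=c_1(F)H^2$. A vector bundle $V$ of degree zero is $\mu_H$-stable if every nonzero subsheaf of smaller rank has negative degree. Stability of the geometric fibers is a Zariski open condition in families \cite{Ma}.

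\begin{defn}\label{def:stabledef}
A \emph{stable deformation} of a vector bundle $V$ on $X$ consists of a smooth connected pointed curve $(S,0)$ and a vector bundle $\Vc$ on $X\times S$ with $\Vc_0\cong V$, such that for every ample $H$ the bundle $\Vc_t$ is $\mu_H$-stable for all but finitely many $t\in S$.
\end{defn}

Suppose $c_1(V)=0$. A very general $\Vc_t$ is stable for all ample classes, since there are countably many of them. It is then stable for all K\"ahler classes. Indeed, for a nonzero subsheaf $F$ of smaller rank, the function $\omega\mapsto c_1(F)\omega^2$ is negative on the dense set of rational K\"ahler classes. If it vanished at some $\omega$, that point would be a maximum. This would give $c_1(F)\omega=0$, and hence $c_1(F)=0$ by the Hard Lefschetz theorem, a contradiction.

\begin{lem}\label{lem:bound}
If $T_X\oplus\OO_X^k$ has a stable deformation, then \eqref{eq:bound} holds.
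\end{lem}

\begin{proof}
Near $0\in S$, the cohomology of the bundles $\Vc_t$ is computed by a complex of free $\OO_S$-modules whose differentials vanish at $0$. The ranks of its terms are the numbers $h^i(\Vc_0)$, so it has the form
\[
\OO_S^{k}\to\OO_S^{h^{2,1}}\to\OO_S^{h^{1,1}}\to\OO_S^{k}.
\]
If $\Vc_t$ is stable, then $H^0(\Vc_t)=0$ and $H^3(\Vc_t)=H^0(\Vc_t^\vee)^\ast=0$. So at $t$ the first map is injective and the last map is surjective.
\end{proof}

\subsection{Atiyah extensions}\label{para:atiyah}
Let $L_1,\dots,L_k$ be line bundles on a smooth variety $Y$. We write $\Ec_Y(L_1,\dots,L_k)$ for the sheaf of tuples $(\partial_1,\dots,\partial_k)$, where $\partial_i:L_i\to L_i$ is a differential operator of order at most one and all the $\partial_i$ have the same symbol. It is a vector bundle, and it fits in an exact sequence
\begin{equation}\label{eq:atiyah}
0\to\OO_Y^k\to\Ec_Y(L_1,\dots,L_k)\to T_Y\to0.
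\end{equation}
The class of \eqref{eq:atiyah} in $H^1(\Omega_Y)^k$ is a nonzero multiple of $(c_1(L_1),\dots,c_1(L_k))$ \cite{At}.

Let $e_1,\dots,e_k$ be the standard sections of $\OO_Y^k$. A section $s_i\in H^0(L_i)$ defines an $\OO_Y$-linear map
\begin{equation}\label{eq:ui}
u_i:\Ec_Y(L_1,\dots,L_k)\to L_i,\qquad(\partial_1,\dots,\partial_k)\mapsto\partial_i(s_i),
\end{equation}
and we have $u_i(e_j)=\delta_{ij}s_i$.

Now suppose $Y=X$ is a Calabi-Yau threefold and the classes $c_1(L_i)$ are linearly independent. Writing $\Ec=\Ec_X(L_1,\dots,L_k)$, we see from \eqref{eq:atiyah} and its dual that
\begin{equation}\label{eq:sections}
H^0(\Ec)=\CC e_1\oplus\dots\oplus\CC e_k,\qquad\Hom(\Ec,\OO_X)=0.
\end{equation}

\subsection{Deformations that vanish on a divisor}\label{para:AD}
For a nonzero effective divisor $D$ on a Calabi-Yau threefold $X$, we set
\[
A(D)=\ker\big(H^1(T_X)\to H^1(T_X|_D)\big).
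\]
This is the image of $H^1(T_X(-D))$ in $H^1(T_X)$. If $D$ is smooth, its normal bundle is $\omega_D$, and so
\begin{equation}\label{eq:dimA}
\dim A(D)\geq h^{2,1}(X)-h^1(T_D)-h^1(\OO_D).
\end{equation}

Suppose $p:X\to B$ is a morphism to a smooth surface with a section $\Theta\cong B$. For $\alpha\in H^1(T_X)$, we put $\alpha_B=dp(\alpha|_\Theta)\in H^1(T_B)$, and we say that $\alpha$ \emph{fixes $B$} if $\alpha_B=0$. For example, every first-order deformation of $X$ as a scheme over $B$ fixes $B$.

We have $T_X|_\Theta\cong T_B\oplus\omega_B$. Also $H^1(\OO_B)=0$, since it injects into $H^1(\OO_X)$, and so $H^1(\omega_B)=0$. Therefore
\begin{equation}\label{eq:ATheta}
A(\Theta)=\{\alpha\in H^1(T_X):\alpha_B=0\}.
\end{equation}

\section{Pencils of surjections and slope stability}\label{sec:pencil}

In this section $X$ is a Calabi-Yau threefold, and $\Ec=\Ec_X(L_1,\dots,L_k)$ for line bundles $L_i$ with linearly independent Chern classes. We first show that a deformation of $\Ec$ becomes stable as soon as it loses all of its sections.

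\begin{lem}\label{lem:stable}
Let $(S,0)$ be a smooth connected pointed curve, and let $\Vc$ be a vector bundle on $X\times S$ with $\Vc_0\cong\Ec$. If $H^0(\Vc_t)=0$ for general $t$, then $\Vc$ is a stable deformation of $\Ec$.
\end{lem}

\begin{proof}
Fix an ample class $H$. It is enough to show that the geometric generic fiber of $\Vc$ is $\mu_H$-stable. Suppose it is not. Then, for some finite extension $K$ of $\CC(S)$, the bundle $\Vc_K$ has a saturated subsheaf of rank $r$ and nonnegative degree, with $0<r<k+3$. Let $R\subset K$ be the local ring of a point over $0$ on the normalisation of $S$ in $K$.

Since $H^1(\OO_X)=0$, the determinant of the subsheaf is the base change of a line bundle $N$ on $X$, and $\deg N\geq0$. We obtain a nonzero map $N_K\to\wedge^r\Vc_K$. After multiplication by a power of a uniformiser, it extends to a map
\[
\varphi:N_R\to\wedge^r\Vc_R
\]
whose restriction $\varphi_0:N\to\wedge^r\Ec$ to the closed fiber is nonzero. The map $\varphi$ satisfies the Pl\"ucker relations, as it does so generically. Hence $\varphi_0$ determines a saturated subsheaf $F\subset\Ec$ of rank $r$, together with a nonzero map $N\to\det F$. In particular $\deg F\geq0$.

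The subsheaf $F\cap\OO_X^k$ has degree at most zero, so the image of $F$ in $T_X$ has nonnegative degree. Since $T_X$ is stable, this image either has rank three or is zero.

\textbf{Suppose the image has rank three.} Then $Q=\Ec/F$ is torsion-free of some rank $m>0$, it satisfies $\deg Q\leq0$, and it is generically generated by $\OO_X^k$. Choose a generic isomorphism $\OO_X^m\to Q$. Its determinant is a nonzero section of a line bundle of degree at most zero, and so it vanishes nowhere. Thus $\OO_X^m\to Q^{\vee\vee}$ is an isomorphism in codimension one, and hence an isomorphism. The nonzero map $\Ec\to Q^{\vee\vee}$ now contradicts \eqref{eq:sections}.

\textbf{Suppose the image is zero.} Then $\varphi_0$ is a nonzero map $N\to\wedge^r\OO_X^k$. As $\deg N\geq0$, the bundle $N$ is trivial and $\varphi_0$ is constant. So $\varphi$ has no zeros on the closed fiber, and by properness it has no zeros on $X_R$. It therefore defines a subbundle $\Fc\subset\Vc_R$ whose closed fiber is $\OO_X^r$. Since $H^1(\OO_X^r)=0$, the sections of the closed fiber lift to $\Fc$. Hence $H^0(\Vc_K)\neq0$, contrary to our hypothesis.
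\end{proof}

\begin{prop}\label{prop:pencil}
Suppose we have an exact sequence of vector bundles
\begin{equation}\label{eq:WM}
0\to\Ec\to W\overset{q}{\to}M\to0
\end{equation}
and a morphism $u:W\to M$ such that the composition
\begin{equation}\label{eq:composite}
H^0(\Ec)\overset{u}{\to}H^0(M)\to H^1(\Ec)\to H^1(T_X)
\end{equation}
is injective. Then the bundles $V_t=\ker(q+tu)$, for $t$ in a Zariski neighbourhood of $0\in\mathbb{A}^1$, form a stable deformation of $\Ec$. Moreover, $T_X\oplus\OO_X^k$ has a stable deformation whose fibers away from the base point are among the $V_t$.
\end{prop}

\begin{proof}
Let $S\subset\mathbb{A}^1$ be the open set of those $t$ for which $q+tu$ is surjective. The kernels form a vector bundle $\Vc$ on $X\times S$ with $\Vc_0=\Ec$, and $H^0(V_t)$ is the kernel of
\[
q+tu:H^0(W)\to H^0(M).
\]
Suppose this kernel is nonzero for general $t$. Then $q+tu$ kills a polynomial $w_0+tw_1+\cdots$ with coefficients in $H^0(W)$ and $w_0\neq0$. So $q(w_0)=0$ and $u(w_0)=-q(w_1)$. This says that $w_0$ lies in the kernel of \eqref{eq:composite}, a contradiction. The first claim now follows from Lemma \ref{lem:stable}.

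For the second claim, we make an elementary modification as in \cite{La}. Let $\Vc'$ be the pullback of $\Vc$ under $\tau\mapsto t=\tau^2$, and let $\Vc''$ be the kernel of the composition $\Vc'\to\Vc'_0=\Ec\to T_X$. Then $\Vc''$ is flat over the $\tau$-line and agrees with $\Vc'$ for $\tau\neq0$.

Modulo $\tau^2$ the family $\Vc'$ is constant, i.e.\ $\Vc'/\tau^2\Vc'=\Ec\oplus\tau\Ec$. Since $\tau^2\Vc'\subset\tau\Vc''$, we obtain
\[
\Vc''/\tau\Vc''=(\OO_X^k\oplus\tau\Ec)/\tau\OO_X^k\cong\OO_X^k\oplus T_X.
\]
All the fibers of $\Vc''$ are thus locally free. So $\Vc''$ is a vector bundle, and it is the required deformation.
\end{proof}

\section{Stable deformations attached to divisors}\label{sec:divisors}

We now come to the general criterion. It makes no reference to an embedding of $X$.

\begin{thm}\label{thm:criterion}
Let $D_1,\dots,D_k$ be effective divisors on a Calabi-Yau threefold $X$ whose classes in $H^2(X,\QQ)$ are linearly independent. Put
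\[
n_i=k\,h^1(\OO_{D_i})+\sum_{j\neq i}h^1(\OO_X(D_j-D_i)).
\]
There are subspaces $A_i\subset A(D_i)$, of codimension at most $n_i$, with the following property. If one can choose linearly independent classes $\alpha_1,\dots,\alpha_k$ with $\alpha_i\in A_i$, then $T_X\oplus\OO_X^m$ has a stable deformation for every $1\leq m\leq k$.
\end{thm}

\begin{proof}
Let $L_i=\OO_X(D_i)$, let $s_i$ be the section that defines $D_i$, and let $\Ec=\Ec_X(L_1,\dots,L_k)$. The maps $u_j:\Ec\to L_j$ of \eqref{eq:ui} induce linear maps
\[
H^1(\Ec(-D_i))\to H^1(\OO_X(D_j-D_i)),\qquad1\leq j\leq k,
\]
where the target is zero for $j=i$. Let $P_i$ be their common kernel. We define $A_i$ to be the image of $P_i$ under the composition
\[
H^1(\Ec(-D_i))\to H^1(T_X(-D_i))\to A(D_i).
\]
The second map is surjective. By \eqref{eq:atiyah} and \eqref{eq:h2}, the cokernel of the first has dimension at most $k\,h^1(\OO_{D_i})$. Hence $A_i$ has codimension at most $n_i$ in $A(D_i)$.

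Given independent classes $\alpha_i\in A_i$, lift them to $\beta_i\in P_i$. Put $M=\bigoplus_iL_i$. Then $\beta=(\beta_i)$ is an element of $\Ext^1(M,\Ec)$, and so it defines an exact sequence \eqref{eq:WM}. Consider the map $u=(u_j):\Ec\to M$ and the exact sequence
\[
\Hom(W,M)\to\Hom(\Ec,M)\to\Ext^1(M,M).
\]
The image of $u$ in $\Ext^1(M,M)$ has components $u_j\circ\beta_i$. These vanish because $\beta_i\in P_i$. Hence $u$ extends to $W$.

We have $u(e_i)=s_i$, and the connecting map of \eqref{eq:WM} takes $s_i$ to $s_i\beta_i$. So the composition \eqref{eq:composite} takes $e_i$ to $\alpha_i$. It is therefore injective, and Proposition \ref{prop:pencil} gives the case $m=k$.

For $m<k$, the maps $u_1,\dots,u_m$ factor through the quotient $\Ec_X(L_1,\dots,L_m)$ of $\Ec$. The same argument applies to this quotient and the images of $\beta_1,\dots,\beta_m$.
\end{proof}

\begin{cor}\label{cor:surface}
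If a Calabi-Yau threefold $X$ contains a smooth surface $D$ with
\[
h^{2,1}(X)>h^1(T_D)+2h^1(\OO_D),
\]
then $T_X\oplus\OO_X$ has a stable deformation.
\end{cor}

\begin{proof}
Take $k=1$ in Theorem \ref{thm:criterion}. Then $n_1=h^1(\OO_D)$, and $A_1\neq0$ by \eqref{eq:dimA}.
\end{proof}

For example, a del Pezzo surface $D$ of degree $d$ has $h^1(T_D)=\max\{0,10-2d\}$. So (W1) holds on every non-rigid Calabi-Yau threefold that contains a del Pezzo surface of degree at least five. It also holds on every Calabi-Yau threefold with $h^{2,1}>8$ that contains a del Pezzo surface of any degree.

\subsection{Restriction to rational curves}
We say that a bundle $V$ is nontrivial on a rational curve $C\subset X$ if $\nu^\ast V$ is nontrivial, where $\nu:\PP^1\to X$ is the normalisation of $C$.

\begin{prop}\label{prop:curves}
Take $k=1$ and $D=D_1$ in Theorem \ref{thm:criterion}, and let $V_t$ be any member of the resulting pencil. Then $V_t$ is nontrivial on every rational curve $C$ such that either $C\subset D$ or the set $\nu^{-1}(D)$ has at most one point.
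\end{prop}

\begin{proof}
Write $L=\OO_X(D)$, and let $s$ be its section defining $D$. The differential of $\nu$ induces an injection of sheaves $\Ec_{\PP^1}(\nu^\ast L)\to\nu^\ast\Ec$. Its composition with $\nu^\ast u$ is the map $\partial\mapsto\partial(\nu^\ast s)$. Let $G$ be the kernel of this composition. Both $\nu^\ast q$ and $\nu^\ast u$ vanish on $G$, so $G$ is a subsheaf of $\nu^\ast V_t$.

If $C\subset D$, then $G=\Ec_{\PP^1}(\nu^\ast L)$, which has degree $2$. Otherwise let $Z$ be the reduced divisor $\nu^{-1}(D)$, and write $\nu^\ast s$ locally as a function $\sigma$. An operator $v+c$, with $v$ a vector field and $c$ a function, kills $\sigma$ exactly when $c=-v(\sigma)/\sigma$. This expression is regular exactly when $v$ vanishes on $Z$. Hence $G\cong T_{\PP^1}(-Z)$, which has degree $2-|Z|>0$.

In both cases $\nu^\ast V_t$ has a subsheaf of positive degree, and so it is not trivial.
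\end{proof}

\section{Ranks four and five on fibered threefolds}\label{sec:fibered}

In this section, an elliptic fibration is a surjective morphism whose general fiber is a connected curve of genus one. We do not require it to be flat.

\begin{thm}\label{thm:fibered}
Let $X$ be a Calabi-Yau threefold.
\begin{itemize}
\item[(A)] If $X$ has a surjective morphism to $\PP^1$ and $h^{2,1}(X)>20$, then $T_X\oplus\OO_X$ has a stable deformation.
\end{itemize}
Now let $p:X\to B$ be an elliptic fibration over a smooth rational surface, with a section $\Theta$.
\begin{itemize}
\item[(B)] If $A(\Theta)\neq0$ or $h^{2,1}(X)>20$, then $T_X\oplus\OO_X$ has a stable deformation.
\item[(C)] If $A(\Theta)\neq0$, $B\not\cong\PP^2$ and $h^{2,1}(X)>21$, then $T_X\oplus\OO_X^2$ has a stable deformation.
\end{itemize}
\end{thm}

\begin{proof}
(A) A connected component $D$ of a general fiber is smooth with trivial canonical bundle. The number $h^1(T_D)+2h^1(\OO_D)$ equals $20$ if $D$ is a K3 surface, and $8$ if $D$ is an abelian surface. So Corollary \ref{cor:surface} applies.

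(B) If $A(\Theta)\neq0$, apply Theorem \ref{thm:criterion} with $k=1$ and $D_1=\Theta$, for which $n_1=0$. Suppose next that $h^{2,1}(X)>20$. If $B\cong\PP^2$, then $H^1(T_B)=0$ and so $A(\Theta)\neq0$ by \eqref{eq:ATheta}. Every other smooth rational surface maps onto $\PP^1$, and then (A) applies.

(C) Choose a morphism $B\to\PP^1$ whose general fiber $\ell$ is a smooth rational curve, and put $F=p^{-1}(\ell)$. The surface $F$ is smooth and connected, has trivial canonical bundle, and contains the rational curve $F\cap\Theta$. So it is a K3 surface. The classes of $\Theta$ and $F$ are independent, as one sees by intersecting with a fiber of $p$.

We claim that $n_1=n_2=0$ for the pair of divisors $(\Theta,F)$. We already have $h^1(\OO_\Theta)=h^1(\OO_F)=0$. Consider the exact sequences
\begin{gather*}
0\to\OO_X(-F)\to\OO_X(\Theta-F)\to\omega_B(-\ell)\to0,\\
0\to\OO_X(F-\Theta)\to\OO_X(F)\to\OO_B(\ell)\to0.
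\end{gather*}
Since $H^1(\OO_B)=H^1(\OO_\ell)=0$, we have $H^1(\OO_B(\ell))=0$, and hence $H^1(\omega_B(-\ell))=0$. The first sequence now gives $H^1(\OO_X(\Theta-F))=0$.

In the second sequence, the map $H^0(\OO_X(F))\to H^0(\OO_B(\ell))$ is surjective, and $H^1(\OO_X(F))=0$ by \eqref{eq:h2}. So $H^1(\OO_X(F-\Theta))=0$, which proves the claim.

Finally, $\dim A(F)\geq2$ by \eqref{eq:dimA}. We can therefore choose independent classes in $A(\Theta)$ and $A(F)$, and Theorem \ref{thm:criterion} applies.
\end{proof}

The morphism $p$ is smooth along $\Theta$. Hence the normalisation of a rational curve in a fiber has at most one point over $\Theta$. In the case $A(\Theta)\neq0$ of (B), Proposition \ref{prop:curves} therefore applies to all rational curves in fibers, as well as to those contained in $\Theta$ or disjoint from it.

\subsection{An obstruction}
The next result shows that the class of the section can only be paired with deformations of $X$ that fix the base.

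\begin{prop}\label{prop:obstructed}
Let $p$ and $\Theta$ be as in Theorem \ref{thm:fibered}, and suppose that $\alpha\in H^1(T_X)$ has $\alpha_B\neq0$. Then the first-order deformation of $T_X\oplus\OO_X$ whose only components are $\alpha\in\Ext^1(\OO_X,T_X)$ and $[\Theta]\in\Ext^1(T_X,\OO_X)$ does not extend to second order.
\end{prop}

\begin{proof}
By Serre duality, there is a class $\psi\in\Ext^1(T_B,\omega_B)$ with $\psi\circ\alpha_B\neq0$ in $H^2(\omega_B)$. Let $\phi\in\Ext^1(T_X,T_X)$ be the composition
\[
T_X\overset{dp}{\longrightarrow}p^\ast T_B\overset{p^\ast\psi}{\longrightarrow}p^\ast\omega_B[1]\longrightarrow\Omega_X^2[1]\cong T_X[1].
\]
View $\phi\circ\alpha$ as an element of $H^2(\Omega_X^2)$. Up to a nonzero constant, the class $[\Theta]\circ\phi\circ\alpha\in H^3(\OO_X)\cong\CC$ equals
\[
\int_\Theta\phi\circ\alpha=\int_B\psi\circ\alpha_B\neq0.
\]
By the cyclic invariance of the trace, $\alpha\circ[\Theta]$ is nonzero in $\Ext^2(T_X,T_X)$. This class is a component of the Yoneda square of the given first-order deformation, which is the obstruction to extending it.
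\end{proof}

\section{The exact range of ranks}\label{sec:range}

We now prove Theorem \ref{thm:intro1}. To reach $k=h^{1,1}(X)$, we need divisors that span all of $H^2(X,\QQ)$. On Weierstra{\ss} threefolds we use the section together with pullbacks from the base. On fiber products we use nineteen sections of the two elliptic fibrations.

\subsection{Weierstra{\ss} threefolds}
Let $B$ be a weak del Pezzo surface, i.e.\ a smooth projective surface on which $L=\omega_B^{-1}$ is nef and big. Put $d=L^2$.

Let $(z,x,y)$ be the fiber coordinates on the total space of $\OO_B\oplus L^2\oplus L^3$, on which $\CC^\ast$ acts with weights $(1,2,3)$. Let $Y$ be the quotient of the open set where the action is free. For $f\in H^0(L^4)$ and $g\in H^0(L^6)$, the vanishing of
\[
\Phi=y^2-x^3-fxz^4-gz^6
\]
defines a projective hypersurface $X\subset Y$, which we assume to be smooth. It has trivial canonical bundle, and the projection $p:X\to B$ has the section $\Theta=\{z=0\}$.

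Put $\xi=\Theta+p^\ast L$, so that the normal bundle of $X$ is $N=\OO_X(6\xi)$. We will use the standard facts that $R^1p_\ast\OO_X=\omega_B$ and that, for $m\geq0$,
\begin{equation}\label{eq:monomials}
H^0(\OO_X(m\xi))=\bigoplus_{a+2b+3c=m,\ c\leq1}H^0(L^a)\,z^ax^by^c.
\end{equation}
We also have the relative Euler sequence
\begin{equation}\label{eq:euler}
0\to\OO_X\to\OO_X(\Theta)\oplus\OO_X(2\xi)\oplus\OO_X(3\xi)\to T_{Y/B}|_X\to0.
\end{equation}
We write $\delta:H^0(N)\to H^1(T_X)$ for the connecting map of the normal sequence.

\begin{lem}\label{lem:vectorfields}
We have $h^0(T_B)\leq8$, and $h^0(T_B)\leq3$ if $d=1$.
\end{lem}

\begin{proof}
The surface $B$ has a birational morphism to $\PP^2$, $\PP^1\times\PP^1$ or the Hirzebruch surface $\mathbb{F}_2$. Vector fields descend along this morphism, which gives the first bound.

If $d=1$, then $|L|$ is a pencil with a single base point, whose general member is a smooth curve of genus one. An automorphism acting trivially on the pencil acts on the generic member and fixes the base point. Hence the homomorphism $\operatorname{Aut}(B)\to PGL_2$ has finite kernel.
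\end{proof}

\begin{lem}\label{lem:weierstrass}
\begin{itemize}
\item[(a)] $H^1(\OO_X)=0$ and $h^{1,1}(X)=11-d$.
\item[(b)] The kernel of the map $H^0(L^6)\to H^1(T_X)$, $h\mapsto\delta(hz^6)$, has dimension at most $h^0(T_B)+1$.
\item[(c)] The fundamental group of $X$ is finite.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $B$ is rational, the Leray spectral sequence gives $H^1(\OO_X)=0$ and $h^1(p^\ast\Omega_B)=h^1(\Omega_B)=10-d$.

The divisor $\xi$ is trivial on $\Theta$, so it is nef, and $\xi^3=d>0$. By Kawamata-Viehweg vanishing, $H^i(\OO_X(-m\xi))=0$ for $m>0$ and $i<3$. As $H^1(\OO_X(-\Theta))=0$, the dual of \eqref{eq:euler} gives $h^1(\Omega_{Y/B}|_X)=1$. The exact sequences
\[
0\to N^{-1}\to\Omega_{Y/B}|_X\to\Omega_{X/B}\to0,\qquad0\to p^\ast\Omega_B\to\Omega_X\to\Omega_{X/B}\to0
\]
then show that $h^{1,1}(X)\leq11-d$. Equality holds because $\Theta$ and $p^\ast\Pic(B)$ span a space of this dimension.

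(b) Let $U$ be the space of those $v\in H^0(T_Y|_X)$ for which $d\Phi(v)$ has the form $hz^6$. The kernel in question is the image of $U$ under $v\mapsto h$. It is enough to show that $h\in\CC g$ whenever $v\in U$ maps to zero in $H^0(p^\ast T_B)=H^0(T_B)$.

Such a $v$ lifts to the middle term of \eqref{eq:euler}. After subtracting a multiple of the Euler field, we can write
\[
v=(b_0x+b_2z^2)\partial_x+(c_0y+c_1xz+c_3z^3)\partial_y
\]
with $b_i,c_i\in H^0(L^i)$. Expand $d\Phi(v)$ as in \eqref{eq:monomials}. The coefficient of $x^2z^2$ is $-3b_2$, and that of $z^6$ is $2c_0g-b_2f$. Hence $b_2=0$ and $h=2c_0g$.

(c) Riemann-Roch and vanishing give $h^0(L^6)=1+21d$. By (b) and Lemma \ref{lem:vectorfields},
\[
h^{2,1}(X)\geq21d-h^0(T_B)>11-d=h^{1,1}(X).
\]
So the topological Euler characteristic of $X$ is nonzero, and no finite \'etale cover of $X$ has a torus factor. The claim follows from the decomposition theorem \cite{Be}.
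\end{proof}

\begin{thm}\label{thm:weierstrass}
Let $X$ be a smooth Weierstra{\ss} Calabi-Yau threefold over a weak del Pezzo surface of degree $d$, and let $k\geq1$. Then $T_X\oplus\OO_X^k$ has a stable deformation if and only if $k\leq h^{1,1}(X)=11-d$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{lem:bound}. Suppose that $k\leq11-d$.

The space $\Pic(B)_\QQ$ has a basis consisting of smooth rational curves $C$ with $LC\leq3$, and with $LC\leq1$ if $d\leq7$. For $d\geq8$, take a line on $\PP^2$, or a fiber and a minimal section of a ruling. For $d\leq7$, the effective cone is generated by $(-1)$-curves and $(-2)$-curves \cite{DJT}. Let $C_2,\dots,C_k$ be part of such a basis.

On $Y$, let $L_1=\OO_Y(1)$ and $s_1=z$. For $i\geq2$, let $L_i$ be the pullback of $\OO_B(C_i)$, and let $s_i$ be the equation of $C_i$. The restrictions of the $L_i$ to $X$ have independent Chern classes. Put
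\[
J_i=\delta\big(s_i\cdot H^0(X,N\otimes L_i^{-1})\big)\subset H^1(T_X).
\]

\textbf{The spaces $J_i$ are large.} The space $J_1$ contains $\delta(hz^6)$ for all $h\in H^0(L^6)$. For $i\geq2$, the space $J_i$ contains $\delta(hz^6)$ for all $h$ that vanish on $C_i$, and such $h$ form a space of dimension at least $21d-6LC_i$. By Lemmas \ref{lem:vectorfields} and \ref{lem:weierstrass}(b), for every $i$ we have
\[
\dim J_i\geq\begin{cases}
11&\text{if }d=1,\\
21d-15&\text{if }2\leq d\leq7,\\
21d-27&\text{if }d\geq8.
\end{cases}
\]
In all cases $\dim J_i\geq11-d\geq k$. We can thus choose $g_i\in H^0(X,N\otimes L_i^{-1})$, one after another, so that the classes $\delta(s_ig_i)$ are linearly independent.

\textbf{The pencil.} Let $W=\Ec_Y(L_1,\dots,L_k)|_X$, and let $q$ be the composition $W\to T_Y|_X\to N$. Then $q$ is surjective, and its kernel is $\Ec_X(L_1|_X,\dots,L_k|_X)$. Using the maps \eqref{eq:ui} on $Y$, define
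\[
u=\sum_{i=1}^kg_iu_i:W\to N.
\]
The composition \eqref{eq:composite} takes $e_i$ to $\delta(s_ig_i)$, and so it is injective. The theorem follows from Proposition \ref{prop:pencil}.
\end{proof}

\subsection{Fiber products}
For $i=1,2$, let $\pi_i:S_i\to\PP^1$ be a rational elliptic surface with a section and irreducible fibers. Suppose that $\pi_1$ and $\pi_2$ have no common critical value. Then
\[
X=S_1\times_{\PP^1}S_2
\]
is smooth. These threefolds form a connected family of simply connected Calabi-Yau threefolds with $h^{1,1}=h^{2,1}=19$ \cite{Sc}.

Let $p_i:X\to S_i$ and $\pi:X\to\PP^1$ be the projections. We have $R^1\pi_{i\ast}\OO_{S_i}=\OO_{\PP^1}(-1)$, and hence $R^1p_{i\ast}\OO_X=\omega_{S_i}$. Since $T_{S_i}\otimes\omega_{S_i}\cong\Omega_{S_i}$ has no sections, we get $H^1(p_i^\ast T_{S_i})=H^1(T_{S_i})$. We set
\begin{align*}
U_1&=\ker\big(dp_2:H^1(T_X)\to H^1(T_{S_2})\big),\\
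U_2&=\ker\big(dp_1:H^1(T_X)\to H^1(T_{S_1})\big).
\end{align*}
If $Q\subset S_i$ is a section of $\pi_i$, then $p_i^{-1}(Q)$ is a section of the other projection. So \eqref{eq:ATheta} gives
\begin{equation}\label{eq:AU}
A(p_i^{-1}(Q))=U_i.
\end{equation}
As $S_i$ contains no $(-2)$-curves, it is the blowup of $\PP^2$ at nine distinct points, no three of which are collinear. In particular $h^0(T_{S_i})=0$ and $h^1(T_{S_i})=10$.

\begin{lem}\label{lem:U}
We have $\dim U_1=\dim U_2=11$ and $U_1+U_2=H^1(T_X)$.
\end{lem}

\begin{proof}
The exact sequence $0\to T_X\to p_1^\ast T_{S_1}\oplus p_2^\ast T_{S_2}\to\pi^\ast T_{\PP^1}\to0$ gives
\[
0\to H^0(T_{\PP^1})\to H^1(T_X)\to\bigoplus_iH^1(T_{S_i})\to H^1(\pi^\ast T_{\PP^1})=\bigoplus_iH^1(S_i,\pi_i^\ast T_{\PP^1}).
\]
Up to sign, the last map is the direct sum of the maps induced by $d\pi_1$ and $d\pi_2$. Each of these has a two-dimensional target, so its kernel $K_i$ has dimension at least $8$. Since $h^1(T_X)=19$, both kernels have dimension exactly $8$. The lemma follows, because $U_i$ is the preimage of $K_i$ in $H^1(T_X)$.
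\end{proof}

\begin{lem}\label{lem:h1}
\begin{itemize}
\item[(a)] If $Q,Q'$ are distinct sections of $\pi_i$, then $h^1(\OO_X(p_i^\ast Q-p_i^\ast Q'))=QQ'$.
\item[(b)] If $Q$ is a section of $\pi_i$ and $Q'$ is a section of $\pi_j$, with $i\neq j$, then $h^1(\OO_X(p_i^\ast Q-p_j^\ast Q'))=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The line bundle $G=\OO_{S_i}(Q-Q')$ is nontrivial of degree zero on a general fiber, while $\omega_{S_i}$ is trivial there. So $G$, $G\otimes\omega_{S_i}$ and $G^{-1}\otimes\omega_{S_i}$ have no sections. The Leray spectral sequence and Riemann-Roch now give
\[
h^1(p_i^\ast G)=h^1(G)=-\chi(G)=QQ'.
\]

(b) By the K\"unneth formula, the derived direct image of this line bundle on $\PP^1$ is
\[
R\pi_{i\ast}\OO_{S_i}(Q)\otimes R\pi_{j\ast}\OO_{S_j}(-Q')\cong\OO_{\PP^1}\otimes\OO_{\PP^1}(-1)[-1],
\]
which has no cohomology.
\end{proof}

\begin{thm}\label{thm:schoen}
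Let $X=S_1\times_{\PP^1}S_2$ be as above, and let $k\geq1$. Then $T_X\oplus\OO_X^k$ has a stable deformation if and only if $k\leq19$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:bound}, it is enough to verify the hypothesis of Theorem \ref{thm:criterion} for nineteen divisors.

\textbf{The divisors.} Let $Q_1,\dots,Q_9\subset S_1$ be the exceptional curves over $\PP^2$, and let $Q_{10}$ be the strict transform of the line through the first two points. Let $Q_{11},\dots,Q_{19}\subset S_2$ be the exceptional curves over $\PP^2$. All of these are $(-1)$-curves, and hence sections. Let $D_a\subset X$ be the preimage of $Q_a$; it is a smooth rational surface.

The classes of the $D_a$ are independent. To see this, restrict a linear relation among them to $D_1\cong S_2$. The first ten classes restrict to multiples of the fiber class, which is not in the span of $Q_{11},\dots,Q_{19}$. So the last nine coefficients vanish. The others then vanish because $Q_1,\dots,Q_{10}$ is a basis of $\Pic(S_1)$.

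By Lemma \ref{lem:h1}, we have $n_1=n_2=1$ and $n_{10}=2$, while $n_a=0$ for all other $a$. By \eqref{eq:AU}, the subspaces $A_a$ of Theorem \ref{thm:criterion} are therefore as follows:
\begin{itemize}
\item $A_1$ and $A_2$ have codimension at most one in $U_1$;
\item $A_{10}$ has codimension at most two in $U_1$;
\item $A_a=U_1$ for $3\leq a\leq9$;
\item $A_a=U_2$ for $a\geq11$.
\end{itemize}

\textbf{The deformations.} By Lemma \ref{lem:U}, the space $U_1$ maps onto the eight-dimensional space $H^1(T_X)/U_2$. The images of $A_1$ and $A_2$ there have dimension at least seven. So we can choose $\alpha_a\in A_a$, for $a=1,\dots,8$ in turn, whose images form a basis of $H^1(T_X)/U_2$.

Since $\dim A_{10}\geq9$, we can next choose $\alpha_{10}\in A_{10}$ outside the span of these eight classes. Since $\dim A_9=11$, we can then choose $\alpha_9\in A_9$ outside the span of the nine classes chosen so far.

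The ten classes $\alpha_1,\dots,\alpha_{10}$ are independent, and together with $U_2$ they span $H^1(T_X)$. We can therefore complete them to a basis with classes $\alpha_{11},\dots,\alpha_{19}\in U_2$. Theorem \ref{thm:criterion} now applies.
\end{proof}

\begin{rem}
Let $V$ be a general fiber of a stable deformation with $k=h^{1,1}(X)$. The complex in the proof of Lemma \ref{lem:bound} shows that
\[
H^1(V^\vee)=0,\qquad h^1(V)=h^{2,1}(X)-h^{1,1}(X).
\]
In particular, each threefold in Theorem \ref{thm:schoen} carries a stable bundle of rank $22$ that has the Chern classes of $T_X$ and no cohomology.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG} B. Andreas and M. Garcia-Fernandez, \emph{Solutions of the Strominger system via stable bundles on Calabi-Yau threefolds}, Comm. Math. Phys. \textbf{315} (2012), 153--168.

\bibitem{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

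\bibitem{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{DJT} U. Derenthal, M. Joyce and Z. Teitler, \emph{The nef cone volume of generalized del Pezzo surfaces}, Algebra Number Theory \textbf{2} (2008), 157--182.

\bibitem{DK} J. Distler and S. Kachru, \emph{$(0,2)$ Landau-Ginzburg theory}, Nuclear Phys. B \textbf{413} (1994), 213--243.

\bibitem{Hu} D. Huybrechts, \emph{The tangent bundle of a Calabi-Yau manifold: deformations and restriction to rational curves}, Comm. Math. Phys. \textbf{171} (1995), 139--158.

\bibitem{Ko} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

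\bibitem{LY} J. Li and S.-T. Yau, \emph{The existence of supersymmetric string theory with torsion}, J. Differential Geom. \textbf{70} (2005), 143--181.

\bibitem{Ma} M. Maruyama, \emph{Openness of a family of torsion free sheaves}, J. Math. Kyoto Univ. \textbf{16} (1976), 627--637.

\bibitem{Sc} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem{Wi} E. Witten, \emph{New issues in manifolds of $SU(3)$ holonomy}, Nuclear Phys. B \textbf{268} (1986), 79--112.

\bibitem{WY} B. Wu and S.-T. Yau, \emph{A construction of stable bundles and reflexive sheaves on Calabi-Yau threefolds}, arXiv:1405.5676.

\bibitem{Ya} S.-T. Yau, \emph{Open problems in geometry}, Proc. Sympos. Pure Math. \textbf{54}, Part 1, Amer. Math. Soc., 1993, 1--28.

\end{thebibliography}

\end{document}
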